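\documentclass[12pt]{article}

\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}[1]{\mathbb{E}\bigl[#1\bigr]}
\newcommand{\Prob}[1]{\mathbb{P}\bigl[#1\bigr]}
\newcommand{\dY}[2]{\|#1-#2\|}
\newcommand{\dG}[3]{\mathsf{d}_{#1}(#2,#3)}
\newcommand{\etal}{\textit{et~al.}}

\title{Sometimes Reliable Spanners of Linear Size, Without Shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A spanner is reliable if deleting any set of vertices spoils the distances
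  of only a few others. Buchin, Har-Peled and Ol\'ah proved that, against an
  oblivious attacker, $\Of(n)$ edges suffice for $n$ points on a line, and
  $\Of(n(\log\log n)^2\log\log\log n)$ edges suffice for a $(1+\eps)$-spanner
  in $\RR^d$.

  We give a short proof of both results, using one construction. The paths
  come from a single induction, and the damage is bounded by a double counting
  argument that sums one geometric series. The bounds also improve. On the
  line, loss rate $\vartheta$ costs $\Of(n/\vartheta)$ edges. In $\RR^d$ the
  number of edges is linear in $n$, which answers a question of Buchin,
  Har-Peled and Ol\'ah.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
A sparse network cannot keep all its nodes connected under every failure, since
a node of low degree dies with its neighbors. What one can hope for is that the
harm is proportionate: when many nodes fail, the number of additional nodes that
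lose their short routes should be a small fraction of the number that failed.

\paragraph{Background.}
Let $P\subseteq\RR^d$ be a set of $n$ points. A graph on $P$, with edges
weighted by their Euclidean lengths, is a \emph{$t$-spanner} if every two points
$p,q$ are joined by a path of length at most $t\dY{p}{q}$. Fault tolerant
spanners \cite{LNS02} keep this property for all survivors, but only up to a
prescribed number of failures. Bose \etal~\cite{BDMS13} allowed any set $B$ to
fail, and in return gave up on a somewhat larger set $B^+$. The spanner is
\emph{$\vartheta$-reliable} if $|B^+|\le(1+\vartheta)|B|$ can always be
achieved. This takes $\Omega(n\log n)$ edges \cite{BDMS13}, and constructions of
nearly this size are known \cite{BHO19,BCDM18}.

Buchin, Har-Peled and Ol\'ah \cite{BHO20} showed that a random graph can be much
sparser if the attack is \emph{oblivious}, that is, chosen without seeing the
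edges. Their bounds are listed in Table~\ref{tab:sizes}. The model has since
been studied in other metric spaces \cite{HMO23,FL22}, and for spanners of small
weight \cite{FGN24}.

\paragraph{Limitations of previous constructions.}
On the line, the proof in \cite{BHO20} builds a random tournament tree, and
classifies the points by the largest density of the attack in an interval next
to them. The size of each class is bounded by the \emph{shadow} lemma of
\cite{BHO19}, and the failure probability in each class by a tail estimate
summed over all scales. This analysis is redone for the probabilistic version.
In $\RR^d$ there is a second layer: about $\log\log n$ independent copies of the
one-dimensional graph are built for each of a family of orderings, and a path is
assembled by a branching recursion. The copies are the source of the
$\log\log n$ factors, and \cite{BHO20} asks whether these factors are necessary.

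\begin{table}[t]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{|l|c|c|c|}
    \hline
    & dim & dependence on $n$ & dependence on $\eps,\vartheta$\\
    \hline\hline
    Buchin \etal~\cite{BHO20} & $d=1$ & $n$
      & $\vartheta^{-1}\log\vartheta^{-1}$\\
    & $d\ge2$ & $n(\log\log n)^2\log\log\log n$
      & $\eps^{-2d}\log^3\eps^{-1}\cdot\vartheta^{-1}\log\vartheta^{-1}$\\
    \hline
    Theorem~\ref{thm:line} & $d=1$ & $n$ & $\vartheta^{-1}$\\
    Theorem~\ref{thm:space} & $d\ge2$ & $n$
      & $\eps^{-2d}\log^2\eps^{-1}\cdot\vartheta^{-1}$\\
    \hline
  \end{tabular}
  \caption{Number of edges needed by the two constructions to be
    $\vartheta$-reliable in expectation, up to factors depending on $d$.
    The stretch is $1$ for $d=1$, and $1+\eps$ otherwise. For reliability with
    probability $1-\rho$, the factor $\log\vartheta^{-1}$ of \cite{BHO20}
    becomes $\log\vartheta^{-1}+\log\rho^{-1}$, and the new bounds are
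    multiplied by $\log\rho^{-1}$. Logarithms are taken to be at least $1$.}
  \label{tab:sizes}
\end{table}

\paragraph{Our results.}
We reprove the theorems of \cite{BHO20}, on the line and in $\RR^d$, in
expectation and with probability $1-\rho$, each with a bound that is at least as
good. In particular, the $\log\log n$ factors disappear. As in \cite{BHO20}, the
size bounds hold for every outcome of the random choices. The one-dimensional
proof is self-contained. In higher dimensions we use one outside result, the
locality-sensitive orderings of Chan \etal~\cite{CHJ20}, which \cite{BHO20} uses
as well.

\paragraph{Main idea.}
Take a random sample of the line, and connect each point to the first $k$ sample
points after it. A surviving point is blocked if all $k$ have failed. Let it
then charge all $k$ of them. A failed point is charged only if it was sampled,
and then only by the survivors going back to the previous sampled survivor. At
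sampling rate $\pi$, this is at most $1/\pi$ charges on average, incurred with
probability $\pi$. So each failed point receives at most one charge in
expectation, and an attack $B$ blocks at most $|B|/k$ points in expectation,
\emph{no matter how it is distributed}. This replaces the shadows and the tail
estimates.

We use a sequence of independent samples, each about half the size of the one
before. To connect two points, we let the two ends take turns jumping toward
each other, each jump landing in the next sample, until they are adjacent. The
samples shrink exponentially, so at step $i$ we can afford to multiply $k$ by a
polynomial in $i$, which makes the losses summable. In $\RR^d$ a jump causes a
small detour. For the same reason, we can afford orderings whose accuracy
improves polynomially with $i$, which makes the detours summable too.

\paragraph{Comparison to previous work.}
Climbing a hierarchy of samples, as in a skip list \cite{Pug90}, is the approach
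of \cite{BHO20}. We take two more devices from that paper: treating the damage
of one round as an oblivious attack on the next (used there across copies of the
whole graph), and boosting the success probability by repetition. Filtser and Le
\cite{FL22} use a random sample for each scale in their $2$-hop spanner for the
line. Filtser \etal~\cite{FGN24} connect a point to its nearest points in the
next sample, as we do; their samples are nested, and their analysis uses
shadows. Both of these constructions have superlinear size bounds. Connecting
each point to several successors in each ordering is how Chan
\etal~\cite{CHJ20} obtain fault tolerance, and the geometric series in our count
is familiar from the analysis of bunches by Thorup and Zwick \cite{TZ05}. To our
knowledge, the charging argument for the damage, and the use of finer orderings
on sparser samples, are new in this setting.

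\paragraph{Paper organization.}
Section~\ref{sec:prelim} has the definitions. Section~\ref{sec:line} contains
the construction and its entire analysis, and applies them to the line.
Section~\ref{sec:space} substitutes orderings suitable for $\RR^d$.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $P\subseteq\RR^d$ has $n\ge2$ points, $d$ is a constant, and $\log$
is the binary logarithm. We write $\dG{G}{p}{q}$ for the shortest path distance
in a graph $G$.

\begin{definition}[Reliable spanner \cite{BHO20}]
  Let $G$ be a $t$-spanner of $P$, and let $B\subseteq P$ be a non-empty set,
  the \emph{attack}. A set $B^+\supseteq B$ is a \emph{damaged set} if
  $\dG{G\setminus B}{p}{q}\le t\dY{p}{q}$ for all $p,q\in P\setminus B^+$. The
  \emph{loss rate} $\lambda(G,B)$ is the minimum of $|B^+\setminus B|/|B|$ over
  all damaged sets. A random $t$-spanner $G$ is \emph{$\vartheta$-reliable in
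  expectation} if $\Ex{\lambda(G,B)}\le\vartheta$ for every fixed attack $B$.
  It is \emph{$\vartheta$-reliable with probability $1-\rho$} if
  $\Prob{\lambda(G,B)\le\vartheta}\ge1-\rho$ for every fixed attack $B$.
\end{definition}

For an ordering $\sigma$ of $P$, let
$(p,q)_\sigma=\{z\in P: p\prec_\sigma z\prec_\sigma q\}$. The \emph{successors}
of $p$ are the points $q\succ_\sigma p$.

\begin{definition}
  \label{def:straight}
  For $\delta\ge0$, a set $\Pi$ of orderings of $P$ is
  \emph{$\delta$-straight} if, for every ordered pair $(p,q)$ of distinct points
  of $P$, there is $\sigma\in\Pi$ such that $p\prec_\sigma q$ and
  \[
    \dY{p}{z}+\dY{z}{q}\le(1+\delta)\dY{p}{q}
    \qquad\text{for all } z\in(p,q)_\sigma .
  \]
\end{definition}

On the line, the increasing and the decreasing order form a $0$-straight set.

Errors are divided among the levels of the construction using the numbers
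$a_i=2(i+1)(i+2)$. Since $\sum_{i\ge0}1/a_i=1/2$, we have
\begin{equation}
  \label{eq:product}
  \prod_{i\ge0}\Bigl(1+\frac{x}{a_i}\Bigr)\le e^{x/2}\le1+x
  \qquad\text{for all } x\in[0,1].
\end{equation}

\section{Reliable spanners in one dimension}
\label{sec:line}

The only property of the line that we need is that it has a small straight set
of orderings. We therefore state the construction and the lemmas for arbitrary
straight sets, so that they apply unchanged in Section~\ref{sec:space}.

\subsection{Construction}
\label{sec:construction}

We are given $\vartheta\in(0,1)$, $\eps\in[0,1)$, and, for each $i\ge0$, an
$(\eps/a_i)$-straight set $\Pi_i$ of orderings of $P$. On the line, $\eps=0$
and every $\Pi_i$ consists of the two natural orders. Let
\[
  L=\lceil\log n\rceil
  \qquad\text{and}\qquad
  k_i=\bigl\lceil 2a_i|\Pi_i|/\vartheta\bigr\rceil .
\]
Set $S_0=S_1=P$ and $S_{L+2}=\emptyset$. For $i=2,\ldots,L+1$, put each point of
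$P$ in $S_i$ with probability $2^{1-i}$. All these choices are independent; in
particular, the samples are not nested.

For a \emph{level} $i\in\{0,\ldots,L\}$ and $\sigma\in\Pi_i$, the \emph{window}
of a point $p$ is
\[
  W_i^\sigma(p)=\bigl\{q\succ_\sigma p \;:\;
  |(p,q)_\sigma\cap S_{i+2}|<k_i\bigr\}.
\]
It runs from $p$ up to its $k_i$th successor in $S_{i+2}$, or to the end of the
ordering if there is no such successor. The graph $G$ is obtained as follows:
\begin{quote}
  For every level $i$ and every $\sigma\in\Pi_i$, connect each $p\in S_i$ to all
  the points of $S_{i+1}\cup S_{i+2}$ in $W_i^\sigma(p)$.
\end{quote}

\subsection{Analysis}

\begin{lemma}
  \label{lem:size}
  The expected number of edges of $G$ is at most
  $\displaystyle m=\frac{18n}{\vartheta}\sum_{i=0}^{L}\frac{a_i|\Pi_i|^2}{2^i}$.
\end{lemma}
\begin{proof}
  Fix $i$, $\sigma\in\Pi_i$ and $p\in P$, and let $W=W_i^\sigma(p)$. We have
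  $\Ex{|W|}\le2^{i+1}k_i$. For $i<L$, this is the expected waiting time for
  $k_i$ successes of probability $2^{-i-1}$, and for $i=L$ it holds as
  $n\le2^L$. The window depends only on $S_{i+2}$, so it contains at most
  $2^{-i}\cdot2^{i+1}k_i=2k_i$ points of $S_{i+1}$ in expectation. It also
  contains at most $k_i$ points of $S_{i+2}$. Independently of both sets, $p$
  belongs to $S_i$ with probability at most $2^{1-i}$. Thus $(i,\sigma,p)$
  contributes at most $6k_i/2^i$ edges in expectation. Now sum, using
  $k_i\le3a_i|\Pi_i|/\vartheta$.
\end{proof}

Fix an attack $B$. We collect the damage from the top level down.

\begin{definition}
  A point $p\in P$ is \emph{blocked} by $X\subseteq P$ in level $i$ if, for some
  $\sigma\in\Pi_i$, it has at least $k_i$ successors in $S_{i+2}$, and the first
  $k_i$ of them all belong to $X$. Let $B_L=B$, and for $i=L-1,\ldots,0$ let
  \[
    B_i=B_{i+1}\cup\{p\in P: p\text{ is blocked by }B_{i+1}\text{ in level }i\}.
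  \]
\end{definition}

\begin{lemma}
  \label{lem:path}
  For all $p,q\in P\setminus B_0$, we have
  $\dG{G\setminus B}{p}{q}\le(1+\eps)\dY{p}{q}$.
\end{lemma}
\begin{proof}
  Let $t_i=\prod_{j=i}^{L}(1+\eps/a_j)$. We show, by induction on
  $i=L,\ldots,0$, that
  \[
    \dG{G\setminus B}{p}{q}\le t_i\dY{p}{q}
    \qquad\text{for all } p\in S_i\setminus B_i
    \text{ and } q\in S_{i+1}\setminus B_i .
  \]
  The lemma is the case $i=0$, as $S_0=S_1=P$, and $t_0\le1+\eps$ by
  Eq.~\eqref{eq:product}.

  Assume $p\ne q$, and let $\sigma\in\Pi_i$ be the ordering that
  Definition~\ref{def:straight} provides for $(p,q)$. If $q\in W_i^\sigma(p)$,
  then $pq$ is an edge of $G\setminus B$, and we are done. This is always the
  case for $i=L$, because $S_{L+2}$ is empty.

  Otherwise, the first $k_i$ successors of $p$ in $S_{i+2}$ all lie in
  $(p,q)_\sigma$. As $p\notin B_i$, one of them, say $z$, is not in $B_{i+1}$.
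  Since $z\in W_i^\sigma(p)$, the edge $pz$ is in $G\setminus B$. The induction
  hypothesis applies to $q\in S_{i+1}\setminus B_{i+1}$ and
  $z\in S_{i+2}\setminus B_{i+1}$, and gives
  \[
    \dG{G\setminus B}{p}{q}
    \le\dY{p}{z}+t_{i+1}\dY{z}{q}
    \le t_{i+1}\Bigl(1+\frac{\eps}{a_i}\Bigr)\dY{p}{q}
    =t_i\dY{p}{q}. \qedhere
  \]
\end{proof}

The empty set blocks no point. So the same proof, with $B=\emptyset$, shows that
$G$ is always a $(1+\eps)$-spanner. It remains to bound the size of $B_0$.

\begin{lemma}
  \label{lem:charge}
  Fix an ordering $\sigma$ of $P$, a set $X\subseteq P$, and an integer $k\ge1$.
  Let $S$ contain each point of $P$ independently with probability $\pi>0$. Let
  $Y$ be the set of points of $P\setminus X$ that have at least $k$ successors
  in $S$, the first $k$ of which are all in $X$. Then $\Ex{|Y|}\le|X|/k$.
\end{lemma}
\begin{proof}
  Say that $p\in P\setminus X$ \emph{charges} $x\in X$ if $p\prec_\sigma x$,
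  $x\in S$, and $(p,x)_\sigma$ contains no point of $S\setminus X$. Every point
  of $Y$ charges its first $k$ successors in $S$, so there are at least $k|Y|$
  charges.

  Fix $x\in X$, and let $p_0\succ_\sigma p_1\succ_\sigma\cdots$ be the points of
  $P\setminus X$ that precede $x$. Then $p_j$ charges $x$ exactly when $x\in S$
  and $p_0,\ldots,p_{j-1}\notin S$. Hence the expected number of charges to $x$
  is at most $\sum_{j\ge0}\pi(1-\pi)^j=1$. Summing over $x$ gives
  $k\,\Ex{|Y|}\le|X|$.
\end{proof}

\begin{lemma}
  \label{lem:damage}
  We have $\Ex{|B_0|}\le(1+\vartheta/2)|B|$.
\end{lemma}
\begin{proof}
  Let $i<L$. The set $B_{i+1}$ is determined by $S_{i+3},\ldots,S_{L+2}$, so it
  is independent of $S_{i+2}$. Condition on $B_{i+1}$, and apply
  Lemma~\ref{lem:charge} to each $\sigma\in\Pi_i$, with $X=B_{i+1}$,
  $S=S_{i+2}$ and $k=k_i$. This yields
  \[
    \Ex{|B_i|}
    \le\Bigl(1+\frac{|\Pi_i|}{k_i}\Bigr)\Ex{|B_{i+1}|}
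    \le\Bigl(1+\frac{\vartheta/2}{a_i}\Bigr)\Ex{|B_{i+1}|}.
  \]
  The claim follows from $B_L=B$ and Eq.~\eqref{eq:product}.
\end{proof}

\begin{lemma}
  \label{lem:main}
  Resample $G$ until it has at most $2m$ edges, with $m$ as in
  Lemma~\ref{lem:size}. The result is a $(1+\eps)$-spanner of $P$ that is
  $\vartheta$-reliable in expectation.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:path}, $B_0$ is a damaged set, so before resampling we have
  $\Ex{\lambda(G,B)}\le\vartheta/2$ by Lemma~\ref{lem:damage}. Resampling
  conditions on an event of probability at least $1/2$, by Markov's inequality.
  This at most doubles the expectation of the non-negative variable
  $\lambda(G,B)$.
\end{proof}

\begin{theorem}
  \label{thm:line}
  For any set of $n$ points on the line and any $\vartheta\in(0,1)$, one can
  construct a random $1$-spanner with $\Of(n/\vartheta)$ edges that is
  $\vartheta$-reliable in expectation.
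\end{theorem}
\begin{proof}
  Apply Lemma~\ref{lem:main} with $\eps=0$ and $|\Pi_i|=2$. The series
  $\sum_i a_i/2^i$ converges, so $m=\Of(n/\vartheta)$.
\end{proof}

\subsection{Probabilistic bound}

Buchin \etal~\cite{BHO20} note that a guarantee in expectation can be boosted by
repetition, and then give a separate analysis to avoid paying the product
$\log\vartheta^{-1}\cdot\log\rho^{-1}$. Theorem~\ref{thm:line} has no
$\log\vartheta^{-1}$ factor, so here repetition is enough.

\begin{lemma}
  \label{lem:repeat}
  Let $\rho\in(0,1)$, and let $H$ be a random $t$-spanner that is
  $(\vartheta/2)$-reliable in expectation. The union of
  $\lceil\log\rho^{-1}\rceil$ independent copies of $H$ is $\vartheta$-reliable
  with probability $1-\rho$.
\end{lemma}
\begin{proof}
  Adding edges cannot increase the loss rate. So if the union has loss rate
  above $\vartheta$ under a fixed attack, then so does every copy. By Markov's
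  inequality, each copy does so with probability at most $1/2$, and the copies
  are independent.
\end{proof}

Combining this with Theorem~\ref{thm:line} gives the following.

\begin{theorem}
  \label{thm:line-prob}
  For any set of $n$ points on the line and any $\vartheta,\rho\in(0,1)$, one
  can construct a random $1$-spanner with
  $\Of\bigl(n\vartheta^{-1}\log(2/\rho)\bigr)$ edges that is
  $\vartheta$-reliable with probability $1-\rho$.
\end{theorem}

For $\vartheta<1/2$, the range considered in \cite{BHO20}, this is within the
bound $\Of\bigl(n\vartheta^{-1}(\log\vartheta^{-1}+\log\rho^{-1})\bigr)$ proved
there.

\section{Reliable spanners in higher dimensions}
\label{sec:space}

All that is missing in $\RR^d$ is a supply of straight sets of orderings. After
scaling and translating, assume that $P\subseteq[0,1)^d$.

\begin{theorem}[Chan, Har-Peled and Jones \cite{CHJ20}]
  \label{thm:lso}
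  For every $\varsigma\in(0,1/2]$, there is a set of
  $\Of(\varsigma^{-d}\log\varsigma^{-1})$ orderings of $[0,1)^d$ with the
  following property. For any two distinct points $p,q\in[0,1)^d$, the set has
  an ordering in which every point between $p$ and $q$ is within distance
  $\varsigma\dY{p}{q}$ of $p$ or of $q$.
\end{theorem}

\subsection{Construction}

Let $\vartheta,\eps\in(0,1)$. Let $\Pi_i$ consist of the orderings of
Theorem~\ref{thm:lso} for $\varsigma=\eps/(2a_i)$, restricted to $P$, together
with their reversals. A point within distance $\varsigma\dY{p}{q}$ of one of
$p,q$ is within distance $(1+\varsigma)\dY{p}{q}$ of the other. Hence $\Pi_i$ is
$(\eps/a_i)$-straight, and we can run the construction of
Section~\ref{sec:construction} with these sets.

\subsection{Analysis}

\begin{theorem}
  \label{thm:space}
  For any set of $n$ points in $\RR^d$ and any $\vartheta,\eps\in(0,1)$, one can
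  construct a random $(1+\eps)$-spanner with
  $\Of\bigl(n\vartheta^{-1}\eps^{-2d}\log^2(2/\eps)\bigr)$ edges that is
  $\vartheta$-reliable in expectation. The hidden constant depends only on $d$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:main}, we only need to bound $m$. Since
  $\log(2a_i/\eps)\le a_i\log(2/\eps)$, we have
  $|\Pi_i|=\Of\bigl(a_i^{d+1}\eps^{-d}\log(2/\eps)\bigr)$. Therefore
  \[
    m=\Of\Bigl(n\vartheta^{-1}\eps^{-2d}\log^2(2/\eps)
      \sum_{i\ge0}\frac{a_i^{2d+3}}{2^i}\Bigr),
  \]
  and the series converges because $a_i$ is a polynomial in $i$.
\end{proof}

\subsection{Probabilistic bound}

Lemma~\ref{lem:repeat} applies to Theorem~\ref{thm:space} as well.

\begin{theorem}
  \label{thm:space-prob}
  For any set of $n$ points in $\RR^d$ and any $\vartheta,\eps,\rho\in(0,1)$,
  one can construct a random $(1+\eps)$-spanner with
  $\Of\bigl(n\vartheta^{-1}\eps^{-2d}\log^2(2/\eps)\log(2/\rho)\bigr)$ edges
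  that is $\vartheta$-reliable with probability $1-\rho$. The hidden constant
  depends only on $d$.
\end{theorem}

\begin{remark}
  Section~\ref{sec:line} works in any metric space. Filtser and Le \cite{FL22}
  proved the analogue of Theorem~\ref{thm:lso} for metrics of doubling dimension
  $d$, with $\varsigma^{-\Of(d)}$ orderings. For constant $d$, the proof above
  then gives such metrics a $(1+\eps)$-spanner with
  $\Of(n\vartheta^{-1}\eps^{-\Of(d)})$ edges that is $\vartheta$-reliable in
  expectation.
\end{remark}

\section{Conclusions}

Against an oblivious attacker, reliability costs only a constant factor in the
number of edges, in every fixed dimension. The paths also have few edges: the
induction in Lemma~\ref{lem:path} adds one edge per level, for at most
$\lceil\log n\rceil+1$ in total. The number of orderings enters our bound twice,
once because each ordering has its own edges and once because each causes its
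own damage. We do not know whether the second factor can be removed.

\end{document}
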